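\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Bc}{\mathbf{B}_{\boldsymbol{c}}}
\newcommand{\Bchi}{\mathbf{B}_{\boldsymbol{c}}^{\chi}}
\newcommand{\sph}{{}^{\Bchi}R_q(G)^{\Bc}_{\chi}}
\newcommand{\Tb}{T_{w_\bullet}}
\newcommand{\form}[2]{(#1\,|\,#2)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
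\numberwithin{equation}{section}

\title{A short proof of Weyl group invariance for quantum spherical functions of type $\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
Let $(\U,\Bc)$ be a quantum symmetric pair of finite type with a balanced parameter. Meereboer attached a space of spherical functions to each character of $\Bc$, and proved that their restrictions to the quantum torus are invariant under the relative Weyl group. We give a short, case-free proof of this theorem, in which the invariance becomes the symmetry of a bilinear form.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
On a compact symmetric space, a spherical function attached to a character of the isotropy group has a Weyl group invariant restriction to the torus. The reason is that the relative Weyl group has representatives in the isotropy group. This reason is not available for the quantum symmetric pairs of Gail Letzter \cite{Let99}, where invariance requires a careful matching of the coideal subalgebras that act from the left and from the right. Letzter found the matching for the trivial character \cite[Thm 5.3]{Let03}, as a step towards identifying zonal spherical functions with Macdonald polynomials \cite{Let04}.

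Stein Meereboer extended the invariance to all characters, for balanced parameters \cite[Thm 5.13]{Mee24}. His proof uses the $\imath$-bar involution, the quasi-$K$ matrix, the relative braid group action of Weiqiang Wang and Weinan Zhang \cite{WZ23}, specialization at $q=1$, and two case-by-case verifications. Later work of Meereboer \cite{Mee25} and Philip Schl\"osser \cite{Sch26a} expresses spherical functions of characters through Macdonald--Koornwinder polynomials. It builds on the zonal theory, on branching rules and on explicit computations in rank one. Here we derive the invariance directly from textbook facts about quantum groups.

\subsection{The basic idea}
Let $(\I,\I_\bullet,\tau)$ be a Satake diagram. Up to a factor that acts trivially on the quantum torus, a generator of the relative Weyl group $W^\Sigma$ is the longest element $w_J$ for a subset $J=\I_\bullet\cup\{i,\tau(i)\}$. Write $w_J\alpha_j=-\alpha_{j^*}$ for $j\in J$. The action of $w_J$ on the torus extends to an anti-involution $\vartheta$ of the Levi subalgebra $\U_J$, namely
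\begin{equation}\label{eq:theta}
\vartheta(K_h)=K_{w_Jh},\qquad \vartheta(E_j)=q_jK_{j^*}^{-1}E_{j^*},\qquad \vartheta(F_j)=q_jK_{j^*}F_{j^*}.
\end{equation}
Each simple $\U_J$-module has a bilinear form $\form{\cdot}{\cdot}$ for which $\vartheta$ is the adjoint, and this form is symmetric. One computation shows that $\vartheta$ turns the equations imposed on one side of a spherical function into the equations imposed on the other side. On $\U_J$, a spherical function is therefore a linear combination of functions $x\mapsto\form{v}{xv}$, and for these
\[
\form{v}{K_{w_Jh}v}=\form{K_hv}{v}=\form{v}{K_hv}.
\]

This is a variant of Gelfand's anti-involution trick. Its closest predecessor is \cite[\S4.5]{Mee24}, where the antipode and multiplicity one settle the trivial character in rank one. We compare the arguments in Section~\ref{sec:compare}.

\subsection{Results}
The first statement does not involve coideal subalgebras.

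\begin{theorem}[Proposition \ref{prop:form}]
Let $J\subset\I$. Every finite dimensional simple weight module of $\U_J$ has a non-degenerate symmetric bilinear form with $\form{xu}{u'}=\form{u}{\vartheta(x)u'}$ for all $x\in\U_J$.
\end{theorem}

Let $\chi$ be a character of $\Bc$. Meereboer defines a second coideal subalgebra $\Bchi$ with a character $\chi'$, and the space $\sph$ of $(\chi',\chi)$-spherical functions; see Definition~\ref{def:sph}. Let $R_q(\mathcal A)$ be the space of restrictions of matrix coefficients to the quantum torus $\mathcal A$. We prove the main theorem of \cite{Mee24}, with invariance on the whole Cartan subalgebra.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $\boldsymbol c$ be balanced. Every $\varphi\in\sph$ satisfies $\varphi(K_{wh})=\varphi(K_h)$ for all $w\in W^\Sigma$ and $h\in Y$. In particular, restriction to $\mathcal A$ is a linear map
\[
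\mathrm{Res}:\bigoplus_{\chi\in\widehat{\Bc}}\sph\to R_q(\mathcal A)^{W^\Sigma}.
\]
\end{theorem}

No result of \cite{Mee24} is used. Its other theorems, on braid group invariance and on the existence of characters, are not reproved here.

\subsection{Organization}
Section~\ref{sec:qg} recalls the facts on quantum groups that we need and constructs the bilinear form. Section~\ref{sec:qsp} introduces the spherical functions, and Section~\ref{sec:inv} proves Theorem~\ref{thm:B}. Appendix~\ref{app}, which the proof does not use, shows that the spaces in the theorem are nonzero whenever $\chi$ occurs in a module.

\section{Quantum groups and a symmetric bilinear form}\label{sec:qg}

\subsection{Quantum groups and weight modules}
We follow the conventions of \cite{Lus10}. Fix a root datum $(Y,X,\langle\,,\rangle)$ of finite type, with simple roots $\alpha_j$ for $j\in\I$ and Weyl group $W$. The symmetric form on the root lattice $\Z\I$ extends to a $W$-invariant pairing with $X$ by $(\alpha_j,\mu)=\frac12(\alpha_j,\alpha_j)\langle\alpha_j^\vee,\mu\rangle$. Let $\F$ be an algebraic closure of $\Q(q)$ and put $q_j=q^{(\alpha_j,\alpha_j)/2}$.

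The $\F$-algebra $\U$ is generated by the group algebra $\U^0=\F[K_h:h\in Y]$ and by elements $E_j,F_j$ for $j\in\I$. Besides the quantum Serre relations, they satisfy
\[
K_hE_j=q^{\langle h,\alpha_j\rangle}E_jK_h,\quad K_hF_j=q^{-\langle h,\alpha_j\rangle}F_jK_h,\quad [E_i,F_j]=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}},
\]
where $K_j=K_{(\alpha_j,\alpha_j)\alpha_j^\vee/2}$. For $\beta=\sum n_j\alpha_j\in\Z\I$ put $K_\beta=\prod K_j^{n_j}$. This element acts on a vector of weight $\mu$ by $q^{(\beta,\mu)}$.

Let $J\subset\I$. The Levi subalgebra $\U_J$ is generated by $\U^0$ and the $E_j,F_j$ with $j\in J$. Omitting the $F_j$ gives the subalgebra $\U_J^{\geq0}$. We write $W_J$ for the Weyl group of $J$, $w_J$ for its longest element, and $2\rho_J$, $2\rho_J^\vee$ for the sums of its positive roots and coroots.

A \emph{module} always means a finite dimensional weight module. We use the following standard facts \cite[Ch.~3, 5, 6]{Lus10}. Every $\U_J$-module is semisimple and its set of weights is $W_J$-stable. A simple $\U_J$-module $M$ is determined by its highest weight $\lambda$. The space $M_\lambda$ is a line, $M=M_\lambda\oplus\sum_{j\in J}F_jM$, and the common kernel of the $F_j$ with $j\in J$ is the line $M_{w_J\lambda}$. The dual $M^*$ is a right module via $(fx)(u)=f(xu)$.

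The next lemma is the usual leading term argument, cf.\ \cite[Lem 3.3]{Let03} and \cite[Prop 4.1]{Mee24}.

\begin{lem}\label{lem:lead}
Let $M$ be a simple $\U_J$-module of highest weight $\lambda$, and let $C_j\in F_j+\U_J^{\geq0}$ for $j\in J$.
\begin{enumerate}[(i)]
\item If $0\neq v\in M$ and $C_jv=0$ for all $j$, then $v$ has a nonzero component of weight $w_J\lambda$.
\item If $0\neq f\in M^*$ and $fC_j=0$ for all $j$, then $f(M_\lambda)\neq0$. Hence any two such functionals are proportional.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v_\mu$ be a nonzero weight component of $v$ with $\mu$ minimal. The component of $C_jv$ of weight $\mu-\alpha_j$ is $F_jv_\mu$. So all $F_j$ kill $v_\mu$, and $\mu=w_J\lambda$.

(ii) Let $\mu$ be maximal with $f(M_\mu)\neq0$. For $u\in M_{\mu+\alpha_j}$ we get $f(F_ju)=f(C_ju)=0$. These vectors $F_ju$ span $M_\mu$ unless $\mu=\lambda$.
\end{proof}

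\subsection{Lusztig braid group operators}
Let $T_j$ denote Lusztig's operator $T''_{j,+1}$, on $\U$ and on modules. The $T_j$ satisfy the braid relations, so they define operators $T_w$ for $w\in W$. These send weight $\mu$ to weight $w\mu$ and satisfy $T_w(xu)=T_w(x)T_w(u)$. If $w\in W_J$, $j\in J$ and $w\alpha_j>0$, then $T_w(E_j)\in\U_J^{\geq0}$. See \cite[37.1.2, 39.4, 40.1.2]{Lus10}. If $u$ has weight $\mu$, $F_ju=0$ and $a=-\langle\alpha_j^\vee,\mu\rangle$, then by \cite[5.2.2, 5.2.3]{Lus10}
\begin{equation}\label{eq:sl2}
T_ju=E_j^{(a)}u\qquad\text{and}\qquad T_j^{-1}u=(-q_j)^{-a}E_j^{(a)}u,
\end{equation}
where $E_j^{(a)}$ is the divided power.

\begin{lem}\label{lem:lowest}
Let $\xi$ be a vector of weight $\nu$ in a $\U_J$-module, with $F_j\xi=0$ for all $j\in J$. For a reduced expression $w_J=s_{j_N}\cdots s_{j_1}$, put $\beta_n=s_{j_1}\cdots s_{j_{n-1}}\alpha_{j_n}$ and $a_n=-\langle\beta_n^\vee,\nu\rangle$. Then
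\[
T_{w_J}\xi=E_{j_N}^{(a_N)}\cdots E_{j_1}^{(a_1)}\xi\qquad\text{and}\qquad T_{w_J}^{-1}\xi=(-1)^{\langle2\rho_J^\vee,\nu\rangle}q^{(2\rho_J,\nu)}\,T_{w_J}\xi .
\]
\end{lem}

\begin{proof}
The $\beta_n$ list the positive roots of $J$. Put $\nu_n=s_{j_{n-1}}\cdots s_{j_1}\nu$. The weight $\nu_n-\alpha_{j_n}$ is conjugate to $\nu-\beta_n$, so it does not occur in $\U_J\xi=\U_J^{\geq0}\xi$. Hence \eqref{eq:sl2} applies, with $j=j_n$ and $a=a_n$, to every vector of weight $\nu_n$ in $\U_J\xi$. Since $w_J$ is an involution, $T_{w_J}^{\pm1}=T_{j_N}^{\pm1}\cdots T_{j_1}^{\pm1}$. Apply \eqref{eq:sl2} $N$ times and use $q_{j_n}^{-a_n}=q^{(\beta_n,\nu)}$.
\end{proof}

\subsection{The anti-involution and its bilinear form}
Define the diagram involution $j\mapsto j^*$ of $J$ by $w_J\alpha_j=-\alpha_{j^*}$. Let $\sigma$ be the anti-involution that fixes $E_j,F_j$ and inverts $K_h$. Composing it with the diagram automorphism $-w_J$ gives the anti-involution
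\[
\sigma_J:\U_J\to\U_J,\qquad E_j\mapsto E_{j^*},\quad F_j\mapsto F_{j^*},\quad K_h\mapsto K_{w_Jh}.
\]
From $\sigma T_j=T_j^{-1}\sigma$ \cite[37.2.4]{Lus10} we obtain
\begin{equation}\label{eq:sigmaT}
\sigma_JT_j=T_{j^*}^{-1}\sigma_J\qquad\text{for}\qquad j\in J.
\end{equation}
For $x\in\U_J$ of weight $\beta$, put $\gamma(x)=q^{(\beta,\beta)/2}K_{-\beta}\,x$. This defines an algebra automorphism, because $xK_{-\beta'}=q^{(\beta,\beta')}K_{-\beta'}x$. We set
\[
\vartheta=\gamma\circ\sigma_J .
\]
On generators this anti-automorphism is given by \eqref{eq:theta}. In particular $\vartheta(K_j)=K_{j^*}^{-1}$, and $\vartheta^2$ fixes all generators.

\begin{prop}\label{prop:form}
Every simple $\U_J$-module $M$ has a non-degenerate symmetric bilinear form such that
\begin{equation}\label{eq:contra}
\form{xu}{u'}=\form{u}{\vartheta(x)u'}\qquad\text{for}\qquad x\in\U_J,\ u,u'\in M.
\end{equation}
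\end{prop}

\begin{proof}
Make $M^*$ a left module through $\vartheta$. It is simple, and its weights are the images under $w_J$ of the weights of $M$. So it is isomorphic to $M$. By Schur's lemma, the forms satisfying \eqref{eq:contra} are the multiples of one non-degenerate form. As $\vartheta^2=\mathrm{id}$, the transpose of this form is such a multiple. It is therefore enough to find one pair of vectors with $\form{u}{u'}=\form{u'}{u}\neq0$.

Let $\lambda$ be the highest weight, let $\xi$ span $M_{w_J\lambda}$, and let $y=E_{j_N}^{(a_N)}\cdots E_{j_1}^{(a_1)}$ be as in Lemma~\ref{lem:lowest}. Then $y\xi=T_{w_J}\xi$ spans $M_\lambda$. The form pairs $M_\lambda$ only with $M_{w_J\lambda}$, so $\form{y\xi}{\xi}\neq0$.

The element $\sigma_J(y)=E_{j_1^*}^{(a_1)}\cdots E_{j_N^*}^{(a_N)}$ is the monomial that Lemma~\ref{lem:lowest} attaches to the reduced expression $w_J=s_{j_1^*}\cdots s_{j_N^*}$. Indeed, the root belonging to the letter $j_n^*$ is
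\[
s_{j_N^*}\cdots s_{j_{n+1}^*}\alpha_{j_n^*}=-w_Js_{j_N}\cdots s_{j_{n+1}}\alpha_{j_n}=-s_{j_1}\cdots s_{j_n}\alpha_{j_n}=\beta_n .
\]
Thus $\sigma_J(y)\xi=T_{w_J}\xi=y\xi$. The weight $\beta=\lambda-w_J\lambda$ of $\sigma_J(y)$ satisfies $w_J\beta=-\beta$, whence $(\beta,\beta)=2(\beta,\lambda)$. So $\vartheta(y)\xi=q^{(\beta,\beta)/2-(\beta,\lambda)}y\xi=y\xi$, and \eqref{eq:contra} gives $\form{y\xi}{\xi}=\form{\xi}{y\xi}$.
\end{proof}

\begin{rem}
The automorphism $\gamma$ is conjugation by a Gaussian function of the weight. Combining such a Gaussian with the longest element is the idea behind the half-twist studied by Noah Snyder and Peter Tingley. Proposition~\ref{prop:form} is in the spirit of their computation of Frobenius--Schur indicators \cite[\S5]{ST09}.
\end{rem}

\section{Quantum symmetric pairs and spherical functions}\label{sec:qsp}

\subsection{Quantum symmetric pairs and the relative Weyl group}
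Let $(\I_\bullet,\tau)$ be an admissible pair \cite[Def 2.3]{Kol14}. We abbreviate the subscript $\I_\bullet$ to $\bullet$ and put $\I_\circ=\I\setminus\I_\bullet$. The diagram involution $\tau$, which we take to act on the root datum, preserves $\I_\bullet$ and agrees there with $-w_\bullet$. So the involution $\Theta=-w_\bullet\tau$ commutes with $w_\bullet$, and it fixes $\alpha_j$ exactly when $j\in\I_\bullet$. It also fixes $\eta_j=\alpha_j-\alpha_{\tau(j)}$, as one sees by applying it to $w_\bullet\alpha_j-\alpha_j\in\Z\I_\bullet$. The \emph{quantum torus} $\mathcal A$ is spanned by the $K_h$ with $\Theta h=-h$.

For $i\in\I_\circ$ put $J_i=\I_\bullet\cup\{i,\tau(i)\}$. The elements $\boldsymbol r_i=w_{J_i}w_\bullet$ commute with $\Theta$, and the subgroup of $W$ that they generate is the \emph{relative Weyl group} $W^\Sigma$ \cite[\S2]{DK19}. Hence $w_{J_i}$ commutes with $\Theta$, and so
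\begin{equation}\label{eq:star}
\text{the involution $j\mapsto j^*$ of $J_i$ preserves $\I_\bullet$ and $\{i,\tau(i)\}$.}
\end{equation}

Let $\U_\bullet$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in\I_\bullet$. Let $\mathcal M$ be generated by $\U_\bullet$ and the elements $k_j=K_{\eta_j}=K_jK_{\tau(j)}^{-1}$ for $j\in\I_\circ$. Given $\boldsymbol c\in(\F^\times)^{\I_\circ}$ and $\boldsymbol s\in\F^{\I_\circ}$, the algebra $\mathbf B_{\boldsymbol c,\boldsymbol s}$ is generated by $\mathcal M$ and
\[
B_j^{\boldsymbol c,\boldsymbol s}=F_j+c_j\Tb(E_{\tau(j)})K_j^{-1}+s_jK_j^{-1}\qquad\text{for}\qquad j\in\I_\circ .
\]
We fix a \emph{balanced} parameter, which means that $\boldsymbol s=0$ and $c_j=c_{\tau(j)}$ for all $j$. We write $\Bc$ and $B_j$ for the algebra and its generators, and $\widehat{\Bc}$ for its set of characters.

Call a vector in a module \emph{$\U_\bullet$-invariant} if it is killed by $E_j$ and $F_j$ for all $j\in\I_\bullet$. These elements act nilpotently, so every joint eigenvector of $\U_\bullet$ is invariant. The weight components of an invariant vector are invariant, have weights orthogonal to $\Z\I_\bullet$, and are fixed by $\Tb$. Let $\I_{\mathrm{ns}}$ be the set of $\tau$-fixed nodes in $\I_\circ$ without a neighbour in $\I_\bullet$, and put
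\[
\kappa_j=(-1)^{\langle2\rho_\bullet^\vee,\alpha_j\rangle}q^{(2\rho_\bullet,\alpha_j)}=\kappa_{\tau(j)} .
\]

\begin{lem}\label{lem:black}
Let $j\in\I_\circ$.
\begin{enumerate}[(i)]
\item Every $\U_\bullet$-invariant vector $u$ in a $\U_{J_j}$-module satisfies $\Tb^{-1}(E_j)u=\kappa_j\Tb(E_j)u$.
\item If $\chi\in\widehat{\Bc}$ and $j\notin\I_{\mathrm{ns}}$, then $\chi(B_j)=0$. In particular $\chi(B_j)=\chi(B_{\tau(j)})$ for all $j\in\I_\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may take $u$ to be a weight vector. The vector $\xi=E_ju$ is killed by $F_n$ for $n\in\I_\bullet$, and $\Tb^{\pm1}(E_j)u=\Tb^{\pm1}\xi$. Apply Lemma~\ref{lem:lowest} with $J=\I_\bullet$.

(ii) This is well known, cf.\ \cite[Lem 4.2]{Sch26b}. Take $\eta=\eta_j$ if $\tau(j)\neq j$, and otherwise $\eta=\alpha_n$ for a neighbour $n\in\I_\bullet$ of $j$. Then $\Theta\eta=\eta$ and $(\eta,\alpha_j)\neq0$. The two terms of $B_j$ have weights $-\alpha_j$ and $-\Theta\alpha_j$, so $K_\eta B_jK_\eta^{-1}=q^{-(\eta,\alpha_j)}B_j$. Now apply $\chi$.
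\end{proof}

\subsection{Spherical functions of type \texorpdfstring{$\chi$}{chi}}
The matrix coefficients $c_{f,v}(x)=f(xv)$ of $\U$-modules span the quantized function algebra $R_q(G)$. By semisimplicity it decomposes as a bimodule into
\begin{equation}\label{eq:PW}
R_q(G)=\bigoplus_\lambda L(\lambda)^*\otimes L(\lambda),
\end{equation}
where $L(\lambda)$ runs over the simple $\U$-modules.

\begin{defi}[{\cite[\S5.2]{Mee24}}]\label{def:sph}
For $\chi\in\widehat{\Bc}$ put $\Bchi=\mathbf B_{\boldsymbol d,\boldsymbol t}$ and $B_j^\chi=B_j^{\boldsymbol d,\boldsymbol t}$, where
\begin{equation}\label{eq:dt}
d_j=q_j^2\kappa_j^{-1}\chi(k_j)\,c_j\qquad\text{and}\qquad t_j=-q_j\chi(B_j).
\end{equation}
The space $\sph$ consists of the $\varphi\in R_q(G)$ with
\[
\varphi(xb)=\chi(b)\varphi(x),\qquad\varphi(mx)=\chi(m)\varphi(x),\qquad\varphi(B_j^\chi x)=0
\]
for all $x\in\U$, $b\in\Bc$, $m\in\mathcal M$ and $j\in\I_\circ$.
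\end{defi}

\begin{rem}
The last two equations say that $\varphi$ transforms under the character $\chi'$ of $\Bchi$ that is called \emph{akin} to $\chi$ in \cite{Mee24}. There one writes $\chi(B_j)=[l]_{q_j}\sqrt{c_jq_j}$ with $l\in\Z$, and $t_j$ is given as $-c_j^{1/2}\,\overline{[l]_{q_j}\sqrt{q_j}}\,q_j^2$, where the bar inverts powers of $q$. This equals $-q_j\chi(B_j)$, so the definitions agree. If $\chi$ occurs in no $\U$-module, the space is zero.
\end{rem}

\section{Relative Weyl group invariance}\label{sec:inv}

\subsection{Symmetries of spherical functions}
We first determine the spherical functions on a Levi subalgebra of rank one. Fix $\chi\in\widehat{\Bc}$ and $i\in\I_\circ$, and let $\vartheta$ belong to $J=J_i$. The algebra $\U_J$ contains $\mathcal M$, as well as $B_j$ and $B_j^\chi$ for $j\in\{i,\tau(i)\}$.

\begin{prop}\label{prop:rankone}
Let $M$ be a simple $\U_J$-module. Suppose that $0\neq v\in M$ and $0\neq f\in M^*$ satisfy
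\begin{equation}\label{eq:vf}
mv=\chi(m)v,\qquad B_jv=\chi(B_j)v,\qquad fm=\chi(m)f,\qquad fB_j^\chi=0
\end{equation}
for $m\in\mathcal M$ and $j\in\{i,\tau(i)\}$. Then $f$ is a multiple of $\form{v}{\cdot}$.
\end{prop}

\begin{proof}
Let $\lambda$ be the highest weight of $M$. The vector $v$ is $\U_\bullet$-invariant, so $F_nv=0$ and $fF_n=0$ for $n\in\I_\bullet$. Hence Lemma~\ref{lem:lead} applies to $v$ with the elements $F_n$ and $B_j-\chi(B_j)$, and to $f$ with the elements $F_n$ and $B_j^\chi$.

Let $j\in\{i,\tau(i)\}$ and put $l=j^*$. By \eqref{eq:star} we have $l\in\{j,\tau(j)\}$ and $\tau(j)^*=\tau(l)$, so $w_J\eta_j=-\eta_l$. Since $f(M_\lambda)\neq0$, we have $\chi(k_j)=q^{(\eta_j,\lambda)}$. Since $v$ has a nonzero component of weight $w_J\lambda$, we have $\chi(k_l)=q^{(\eta_l,w_J\lambda)}$. Therefore
\begin{equation}\label{eq:kk}
\chi(k_j)\chi(k_l)=1 .
\end{equation}

By \eqref{eq:sigmaT} and \eqref{eq:star}, $\sigma_J$ sends $\Tb(E_{\tau(j)})$ to $\Tb^{-1}(E_{\tau(l)})$. This element has weight $\beta=w_\bullet\alpha_{\tau(l)}$, and $q^{(\beta,\beta)/2}=q_j$. Applying $\gamma$ and moving $K_{-\beta}$ to the right, we find
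\[
\vartheta(B_j^\chi)=q_jK_l\Big(F_l+q_j^{-2}d_j\,\Tb^{-1}(E_{\tau(l)})K_{-\beta}-\chi(B_j)\Big).
\]
As $\beta-\alpha_{\tau(l)}\in\Z\I_\bullet$, we have $K_{-\beta}v=K_{\tau(l)}^{-1}v=\chi(k_l)K_l^{-1}v$. This vector is $\U_\bullet$-invariant, so Lemma~\ref{lem:black}(i) gives
\begin{equation}\label{eq:key}
\vartheta(B_j^\chi)v=q_jK_l\Big(F_l+q_j^{-2}d_j\kappa_j\chi(k_l)\,\Tb(E_{\tau(l)})K_l^{-1}-\chi(B_j)\Big)v .
\end{equation}
By \eqref{eq:dt} and \eqref{eq:kk}, the coefficient of the middle term is $c_j=c_l$. By Lemma~\ref{lem:black}(ii), $\chi(B_j)=\chi(B_l)$. So the bracket equals $B_l-\chi(B_l)$, and $\vartheta(B_j^\chi)v=0$. For $n\in\I_\bullet$ we also have $\vartheta(F_n)v=q_nK_{n^*}F_{n^*}v=0$.

The nonzero functional $g=\form{v}{\cdot}$ satisfies $gx=\form{\vartheta(x)v}{\cdot}$ for $x\in\U_J$. Like $f$, it is therefore killed by the $F_n$ and the $B_j^\chi$. By Lemma~\ref{lem:lead}(ii), $f$ and $g$ are proportional.
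\end{proof}

\begin{thm}\label{thm:main}
Let $\boldsymbol c$ be balanced, $\chi\in\widehat{\Bc}$ and $\varphi\in\sph$. Then
\[
\varphi(K_{wh})=\varphi(K_h)\qquad\text{for all}\qquad w\in W^\Sigma,\ h\in Y.
\]
In particular, the restriction of $\varphi$ to $\mathcal A$ lies in $R_q(\mathcal A)^{W^\Sigma}$.
\end{thm}

\begin{proof}
By \eqref{eq:PW} we may assume that $\varphi=c_{f,v}$, where $v\in L(\lambda)$ and $f\in L(\lambda)^*$ satisfy \eqref{eq:vf} for all $j\in\I_\circ$. Let $i\in\I_\circ$ and $J=J_i$, and split $L(\lambda)$ into simple $\U_J$-modules $M$. The components $v_M$ of $v$ and the restrictions $f_M$ of $f$ satisfy \eqref{eq:vf} for $j\in\{i,\tau(i)\}$, and $\varphi(x)=\sum_Mf_M(xv_M)$ for $x\in\U_J$.

By Proposition~\ref{prop:rankone}, the restriction of $\varphi$ to $\U_J$ is a linear combination of the functions $x\mapsto\form{v_M}{xv_M}$. By Proposition~\ref{prop:form},
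\[
\form{v_M}{\vartheta(x)v_M}=\form{xv_M}{v_M}=\form{v_M}{xv_M}.
\]
Hence $\varphi\circ\vartheta=\varphi$ on $\U_J$, and in particular $\varphi(K_{w_Jh})=\varphi(K_h)$. The weights occurring in $v$ are fixed by $w_\bullet$, so $\varphi(K_{w_\bullet h})=\varphi(K_h)$ as well. The elements $\boldsymbol r_i=w_{J_i}w_\bullet$ generate $W^\Sigma$, and the theorem follows.
\end{proof}

\subsection{A comparison with Meereboer's proof}\label{sec:compare}
The parameters \eqref{eq:dt}, the reduction to rank one and the use of multiplicity one are all present in \cite{Mee24}. An invariance under an anti-automorphism also appears there, as the conclusion of \cite[Prop 5.11]{Mee24}. The proofs differ in three places.

First, Meereboer obtains the spherical functional by applying the bar involution to the spherical vector. To produce a reflection he then needs the vector to be $\imath$-bar invariant and an eigenvector of the Wang--Zhang operator. The latter property rests on a specialization theorem for $\Bc$-modules and on a check of the Hermitian diagrams of rank two. In our proof the reflection is part of $\vartheta$, and the identity \eqref{eq:key} replaces this whole chain. It holds for every balanced parameter, so no passage through special parameters is needed.

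Second, multiplicity one yields a symmetry only up to a scalar. In \cite[\S4.5 and Lem 5.10]{Mee24} the scalar is found by showing, through specialization at $q=1$, that the spherical function is nonzero at a fixed point of the reflection. Proposition~\ref{prop:form} finds it from the highest and lowest weight vectors, independently of any spherical vector.

Third, \cite[Lem 5.4]{Mee24} compares two braid group operators on spherical vectors by going through the diagrams of rank one. Lemma~\ref{lem:black}(i) plays this role for us, and it follows uniformly from \eqref{eq:sl2}.

\subsection{An example}
The smallest case shows that the scalar just mentioned is a real issue.

\begin{ex}
Let $\U$ be of type $\mathfrak{sl}_2$ and $B=F+q^{-1}EK^{-1}$. Take the two-dimensional module with highest weight vector $v_+$ and $v_-=Fv_+$. Its form is given by $\form{v_\pm}{v_\mp}=1$ and $\form{v_\pm}{v_\pm}=0$. The vector $v=v_++v_-$ has $\chi(B)=1$, so $B^\chi=F+qEK^{-1}-qK^{-1}$. The spherical function takes the values
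\[
\form{v}{K^nv}=q^n+q^{-n}.
\]
If the sign of $t$ is reversed, the functional killed by the new generator is $v_+^*-v_-^*$. The resulting function $q^n-q^{-n}$ is anti-invariant.
\end{ex}

\appendix
\section{Existence of the spherical functions}\label{app}
For completeness we show that the akin character exists and that Theorem~\ref{thm:main} is not vacuous. The argument is that of \cite[Prop 5.5]{Mee24}, with Lemma~\ref{lem:black}(i) in place of the case-by-case step. It needs one more known fact: on modules for $\mathfrak{sl}_2$, the eigenvalues of $F+q^{-1}EK^{-1}$ are quantum integers $[l]_q$ \cite[Thm 4.3]{Koo93}.

\begin{prop}
Suppose that $0\neq v\in L(\lambda)$ satisfies $bv=\chi(b)v$ for all $b\in\Bc$. Then some nonzero $f\in L(\lambda)^*$ satisfies $fm=\chi(m)f$ and $fB_j^\chi=0$ for all $m\in\mathcal M$ and $j\in\I_\circ$. Thus $\chi'$ is a character of $\Bchi$, and $0\neq c_{f,v}\in\sph$.
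\end{prop}

\begin{proof}
Take nonzero scalars $a_j=a_{\tau(j)}$ with $a_j=1$ on $\I_\bullet$. The automorphism $E_j\mapsto a_jE_j$, $F_j\mapsto a_j^{-1}F_j$, $K_h\mapsto K_h$ sends $B_j^{\boldsymbol c,\boldsymbol s}$ to $a_j^{-1}B_j^{\boldsymbol a^2\boldsymbol c,\boldsymbol a\boldsymbol s}$. It respects \eqref{eq:dt} and the isomorphism class of $L(\lambda)$, so we may assume $c_j=q_j^{-1}$.

Extend $q\mapsto q^{-1}$ to an automorphism $z\mapsto\overline z$ of $\F$. It inverts $\chi(k_j)$ and $d_j$, which lie in $\pm q^{\Z}$. Moreover $d_j\overline{t_j}=-\chi(B_j)$. Indeed, both sides vanish for $j\notin\I_{\mathrm{ns}}$, while for $j\in\I_{\mathrm{ns}}$ we have $d_j=q_j$ and $\chi(B_j)=[l]_{q_j}$.

Let $\Omega$ be the anti-linear anti-automorphism of $\U$ that exchanges $E_j$ with $F_j$ and inverts $K_h$. It commutes with each $T_j$, by the formulas in \cite[37.1.3]{Lus10}. Through $\Omega$, the space $L(\lambda)$ becomes a simple right module with the same weights as $L(\lambda)^*$. So there is an anti-linear bijection $f\mapsto f^\dagger$ from $L(\lambda)^*$ to $L(\lambda)$ with $(fx)^\dagger=\Omega(x)f^\dagger$. Choose $f$ with $f^\dagger=v$. Then $fm=\chi(m)f$ for the generators $m$ of $\mathcal M$. Next,
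\[
d_jK_j^{-1}\Omega(B_j^\chi)v=\big(\Tb(F_{\tau(j)})+q_j^{-2}d_jE_jK_j^{-1}-\chi(B_j)\big)v .
\]
Apply $\Tb^{-1}$, which fixes $v$ and $K_j^{-1}v=\chi(k_j)^{-1}K_{\tau(j)}^{-1}v$. By Lemma~\ref{lem:black} and \eqref{eq:dt}, the right-hand side becomes $(B_{\tau(j)}-\chi(B_{\tau(j)}))v=0$. Hence $fB_j^\chi=0$.
\end{proof}

\end{document}
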